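\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Lower bound on magnetic tunneling between distant wells\\
by polynomial interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider two copies of a smooth, compactly supported potential well,
a distance $2d_1$ apart, in a weak constant magnetic field $B$.
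Fefferman, Kwon, Shapiro and Weinstein showed that the hopping
coefficient and the lowest eigenvalue splitting are at least
$\ee^{-Bd_1^2-Cd_1^{1+\delta}}$ for $d_1$ outside a set of density zero.
We give a short proof in which one application of the residue theorem
replaces Blaschke factorization and logarithmic averaging, and no special
functions are needed. The argument also improves the result: the
correction in the exponent becomes $Cd_1\log^2d_1$, and the exceptional
set has finite Lebesgue measure.
\end{abstract}

\section{Introduction}

A particle placed in one of two identical wells passes to the other at a
rate set by the gap between the two lowest energy levels. Without a
magnetic field this gap is always positive, and its semiclassical size
was found by Simon \cite{Sim84} and by Helffer and Sj\"ostrand
\cite{HS84}. With a field, the matrix element coupling the wells is an
integral of complex phases, and a lower bound has to contend with
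destructive interference. Such interference already appears in the
weak-field analysis of \cite{HS87}.

For deep radial wells in a strong field, lower bounds were proved by
Fefferman, Shapiro and Weinstein \cite{FSW22} and refined in
\cite{HK22,Mor23}. For nonradial wells the gap can close \cite{FSW25a},
even for one fixed well and infinitely many values of the coupling
\cite{BFG26}. It is therefore natural to allow an exceptional set of
parameters. Lower bounds for all large couplings outside a set of density
zero were obtained in \cite{FSW25b} by continuing analytically in the
coupling.

Fefferman, Kwon, Shapiro and Weinstein \cite{FKSW26} recently treated the
limit in which the coupling is fixed and the distance between the wells
grows. They identified the Gaussian decay rate of the tunneling, again
outside a set of density zero. The purpose of this paper is to prove
their theorems by more elementary means.

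\subsection{Framework and main results}

The setting is that of \cite{FKSW26}. Let $v\leq0$ be a smooth function
on $\RR^2$, not identically zero, with support in the disc $B_a(0)$. Let
$\lambda>0$ be such that $-\Delta+\lambda^2v$ has a negative lowest
eigenvalue. For $b>0$ and $d=(d_1,0)$ with $d_1>a$, put
\[
 B=b\lambda,\qquad V=\lambda^2v,\qquad
 V_L(x)=V(x+d),\qquad V_R(x)=V(x-d).
\]
The Landau, single-well and double-well Hamiltonians on $L^2(\RR^2)$ are
\[
 K=\Bigl(-\ii\nabla-\frac B2x^\perp\Bigr)^2,\qquad
 h=K+V,\qquad H=K+V_L+V_R,
\]
where $x^\perp=(-x_2,x_1)$. For small $b$, the bottom $e_0$ of the
spectrum of $h$ is a simple negative eigenvalue (see
Proposition~\ref{prop:point}). Let $\varphi$ be a normalized
eigenfunction for $e_0$. The magnetic translations
\[
 (\hat R^w\psi)(x)=\ee^{-\ii\frac B2x\wedge w}\psi(x-w),
 \qquad x\wedge w=x_1w_2-x_2w_1,
\]
are unitary and commute with $K$. Hence $\varphi_L=\hat R^{-d}\varphi$
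and $\varphi_R=\hat R^{d}\varphi$ are ground states of $h_L=K+V_L$ and
$h_R=K+V_R$. With inner products linear in the second argument, the
hopping coefficient is
\begin{equation}\label{eq:rho}
 \rho(d_1)=\ip{V_L\varphi_L}{\varphi_R}
 =\int_{\RR^2}\overline{V(x)\varphi(x)}\,
   \ee^{\ii Bd_1x_2}\,\varphi(x-2d)\dd x .
\end{equation}
It does not depend on the phase of $\varphi$. The splitting $\Delta(d_1)$
is the second eigenvalue of $H$ minus the first, counted with
multiplicity. Constants may depend on $b,\lambda,v$ but never on $d_1$,
and $|E|$ is the Lebesgue measure of a set $E\subset\RR$.

\begin{thm}\label{thm:hopping}
There is $b_\star>0$ with the following property. For every
$b\in(0,b_\star)$ one can find $C,D>0$ and a set $Z\subset[D,\infty)$
with $|Z|<\infty$ such that
\[
 |\rho(d_1)|\geq\ee^{-Bd_1^2-Cd_1\log^2d_1}
 \qquad\bigl(d_1\in[D,\infty)\setminus Z\bigr).
\]
\end{thm}

\begin{thm}\label{thm:splitting}
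With $b$, $C$ and $Z$ as above, $\Delta(d_1)/(2|\rho(d_1)|)\to1$ as
$d_1\to\infty$ outside $Z$. In particular, for $D$ large enough,
\[
 \Delta(d_1)\geq\ee^{-Bd_1^2-Cd_1\log^2d_1}
 \qquad\bigl(d_1\in[D,\infty)\setminus Z\bigr).
\]
\end{thm}

A set of finite measure has density zero, and
$d_1\log^2d_1=O(d_1^{1+\delta})$ for each $\delta>0$. These statements
therefore contain Theorems~1.1 and~1.2 of \cite{FKSW26}, with one
exceptional set serving for all $\delta$.

Besides the IMS localization formula, written out in
\eqref{eq:IMS} below, we use three classical facts about Schr\"odinger
operators.
\begin{enumerate}
\item[(a)] Mehler's formula (see \cite{AHS78,LT97}): for $t>0$,
\[
 \ee^{-tK}(x,y)=\frac{B}{4\pi\sinh Bt}
 \exp\Bigl(-\ii\frac B2x\wedge y-\frac B4|x-y|^2\coth Bt\Bigr).
\]
\item[(b)] The negative spectrum of $h$ is discrete, and the diamagnetic
inequality $\inf\sigma(h)\geq\inf\sigma(-\Delta+V)$ holds \cite{AHS78}.
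\item[(c)] The lowest eigenvalue $e_\circ<0$ of $-\Delta+V$ is simple and
has a strictly positive eigenfunction $\varphi_\circ$
\cite[Section~XIII.12]{RS78}.
\end{enumerate}

\subsection{Interpolation in the separation}

We take over from \cite{FKSW26} the idea of continuing
\[
 q(d_1)=\ee^{Bd_1^2}\rho(d_1)
\]
to complex separations. We also follow \cite{FSW25b,FKSW26} in using the
nonmagnetic problem to find one point $z_0$ with $q(z_0)\neq0$. The
question is then how this one value keeps $q$ from being small far out on
the real axis.

In \cite{FKSW26}, $q$ is expressed through Tricomi's function, which is
continued and estimated by rotating contours. A lemma from \cite{FSW25b},
proved by Blaschke factorization, then controls averages of $\log|q|$ by
means of a sector whose opening depends on $\delta$. The exceptional set
is estimated from these averages.

Here we bound the exceptional set directly. An elementary factor makes
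$q$ bounded on a disc centered at a large real number $R$, while its
value at $z_0$ shrinks only by a power of $R$. Interpolation at $n$ nodes
in $[R-1,R]$ recovers that value with an error of at most
$R(1-1/R)^n$, which is negligible once $n$ is a large multiple of
$R\log R$. So $q$ cannot be very small at $n$ well-separated points of
$[R-1,R]$, and the set where it is very small is covered by fewer than
$n$ short intervals. The continuation of $q$ needs only one substitution
in Mehler's formula. For the splitting, we compute a Rayleigh quotient on
a two-dimensional spectral subspace, which avoids the Schur complement
and the orthonormalization in \cite{FKSW26}.

The individual devices are classical. The interpolation formula is
Hermite's \cite[Chapter~11]{Tre13}, and its use to extrapolate smallness
is familiar from Gel'fond's method in transcendence theory. For
propagation of smallness from measurable sets, see \cite{AE13}. Our
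damping factor is a version of the Gamma-function multipliers in
uniqueness theorems of Carlson type \cite[Chapter~9]{Boa54}. Mehler's
formula is also the starting point for the resolvent estimates in
\cite{BFG26}, and projecting localized states onto a spectral subspace
goes back to \cite{HS84}.

\subsection*{Outline}

Section~\ref{sec:hopping} opens with the interpolation lemma. Its
hypotheses are checked for $q$ in Sections~\ref{sec:holo}
and~\ref{sec:point}, and Theorem~\ref{thm:hopping} follows in
Section~\ref{sec:apply}. Section~\ref{sec:splitting} passes from the
hopping coefficient to the splitting.

\section{Proof of Theorem~\ref{thm:hopping}}\label{sec:hopping}

The following lemma contains all the function theory that we need.

\begin{lem}[Interpolation Lemma]\label{lem:interp}
Let $A,c>0$ and $z_0=c+2$. Suppose that $F$ is holomorphic in a
neighborhood of the half-plane $\re z\geq c$, and that
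\[
 |F(z)|\leq\ee^{A|z|}\quad(\re z\geq c),\qquad F(z_0)\neq0 .
\]
Put $n=n(R)=\lceil(Az_0+2)R\log R\rceil$. Then there is $R_0$ such that,
for all $R\geq R_0$ and $p\geq6$,
\begin{equation}\label{eq:sublevel}
 \bigl|\{s\in[R-1,R]:|F(s)|<R^{-pn}\}\bigr|\leq2R^{4-p}.
\end{equation}
\end{lem}

\begin{proof}
Take $R>c+3$ so large that $n\leq R^2$. On the disc
$\mathcal D=\{|z-R|\leq R-c\}$, define
\[
 G(z)=F(z)\exp\Bigl(-Az\log\frac{6R}{z}\Bigr)
\]
with the principal logarithm. If $z=r\ee^{\ii\theta}\in\mathcal D$, then
$|\theta|<\pi/2$ and $\log(6R/r)\geq\log3>1$, so
\[
 \re\Bigl(z\log\frac{6R}{z}\Bigr)
 =r\Bigl(\cos\theta\,\log\frac{6R}{r}+\theta\sin\theta\Bigr)
 \geq r(\cos^2\theta+\sin^2\theta)=r .
\]
Thus $|G|\leq\min(1,|F|)$ on $\mathcal D$. Moreover
$|G(z_0)|=\kappa R^{-Az_0}$, where $\kappa=|F(z_0)|(z_0/6)^{Az_0}>0$ does
not depend on $R$.

Let $E$ be the set in \eqref{eq:sublevel}. Suppose that $E$ contains $n$
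points $s_1,\dots,s_n$ at mutual distances at least $R^{2-p}$. The
residue theorem gives Hermite's formula
\begin{equation}\label{eq:hermite}
 G(z_0)=\sum_{j=1}^nG(s_j)\prod_{k\neq j}\frac{z_0-s_k}{s_j-s_k}
 +\frac1{2\pi\ii}\oint_{\partial\mathcal D}
  \frac{G(z)}{z-z_0}\prod_{k=1}^n\frac{z_0-s_k}{z-s_k}\dd z .
\end{equation}
In the sum, $|G(s_j)|<R^{-pn}$ and each quotient has modulus at most
$R^{p-1}$. The sum is therefore bounded by $nR^{-n}$. For
$z\in\partial\mathcal D$ we have $|z-z_0|\geq2$ and
\[
 \Bigl|\frac{z_0-s_k}{z-s_k}\Bigr|\leq\frac{R-c-2}{R-c-1}\leq1-\frac1R,
\]
so the last term in \eqref{eq:hermite} is bounded by
$R\ee^{-n/R}\leq R^{-Az_0-1}$. Altogether,
\[
 \kappa R^{-Az_0}\leq nR^{-n}+R^{-Az_0-1}.
\]
This is false for $R\geq R_0$, with $R_0$ independent of $p$.

For such $R$, a maximal $R^{2-p}$-separated subset of $E$ has fewer than
$n$ points. By maximality, the intervals of radius $R^{2-p}$ about these
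points cover $E$. Hence $|E|\leq2nR^{2-p}\leq2R^{4-p}$.
\end{proof}

We shall apply the lemma to $F=q$, with $c=a+1$ and $z_0=a+3$.

\subsection{Holomorphicity and Global Upper Bound}\label{sec:holo}

\begin{prop}\label{prop:holo}
Let $b>0$ be such that $e_0<0$. Then $q$ has a holomorphic extension to
$\re z>a$, and for some $A,C>0$,
\begin{align}
 |q(z)|&\leq\ee^{A|z|} &&(\re z\geq a+1),\label{eq:upper}\\
 |\varphi(x)|&\leq C\ee^{-\frac B4(|x|-a)^2} &&(|x|\geq a+1).
 \label{eq:decay}
\end{align}
\end{prop}

\begin{proof}
Put $f=V\varphi$, an integrable function supported in $B_a(0)$, and
$\nu=(B-e_0)/(2B)>0$. Since $K\geq0>e_0$, the eigenvalue equation can be
written as
\[
 \varphi=-(K-e_0)^{-1}f=-\int_0^\infty\ee^{te_0}\ee^{-tK}f\dd t .
\]
Insert Mehler's formula at a point $x$ with $|x|>a$. For fixed
$r=|x-y|>0$, replace $t$ by $u=r^2/(\ee^{2Bt}-1)$, so that
\[
 r^2\coth Bt=r^2+2u,\qquad
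 \frac{B\dd t}{\sinh Bt}=-\ee^{-Bt}\frac{\dd u}{u},\qquad
 \ee^{(e_0-B)t}=\Bigl(\frac{u}{r^2+u}\Bigr)^{\nu}.
\]
We obtain the absolutely convergent representation
\begin{equation}\label{eq:phi}
 \varphi(x)=-\int_{B_a(0)}\int_0^\infty
 \frac{\ee^{-\ii\frac B2x\wedge y-\frac B4|x-y|^2}}{(|x-y|^2+u)^{\nu}}\,
 f(y)\dd\mu(u)\dd y,
 \qquad
 \dd\mu(u)=\frac{u^{\nu-1}\ee^{-Bu/2}}{4\pi}\dd u .
\end{equation}
The measure $\mu$ is finite and $|x-y|\geq|x|-a$, so \eqref{eq:decay}
follows.

Next substitute \eqref{eq:phi} into \eqref{eq:rho}, with $d=(z,0)$ and
$z>a$ real. Since
\[
 (x-2d)\wedge y=x\wedge y-2zy_2,\qquad
 |x-2d-y|^2=|x-y|^2-4z(x_1-y_1)+4z^2,
\]
the Gaussian $\ee^{-Bz^2}$ factors out, and we are left with
\begin{equation}\label{eq:q}
 q(z)=-\iint_{B_a(0)^2}\int_0^\infty k(x,y)\,
 \frac{\ee^{Bz(x_1-y_1+\ii x_2+\ii y_2)}}
      {(\xi+\ii\eta)^{\nu}(\xi-\ii\eta)^{\nu}}\dd\mu(u)\dd x\dd y .
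\end{equation}
Here the powers are principal,
$k(x,y)=\overline{f(x)}f(y)\ee^{-\ii\frac B2x\wedge y-\frac B4|x-y|^2}$
is integrable, and
\[
 \xi=2z-x_1+y_1,\qquad \eta=\sqrt{(x_2-y_2)^2+u}.
\]
Now let $z$ be complex with $\re z>a$. Because $\eta$ is real, both
numbers $\xi\pm\ii\eta$ have real part at least $2(\re z-a)>0$. The
fraction in \eqref{eq:q} is thus holomorphic in $z$, and its modulus is
at most
\[
 (2\re z-2a)^{-2\nu}\,\ee^{2aB|z|},
\]
uniformly in $x,y,u$. Hence \eqref{eq:q} defines a holomorphic function,
with $|q(z)|\leq C\ee^{2aB|z|}$ for $\re z\geq a+1$. On that half-plane
$|z|\geq1$, so $C$ can be absorbed into the exponent. This proves
\eqref{eq:upper}.
\end{proof}

\subsection{Lower Bound at a Point}\label{sec:point}

At $b=0$ the integrand in \eqref{eq:rho} has one sign. A compactness
argument transfers the resulting nonvanishing to small $b$.

\begin{prop}\label{prop:point}
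There is $b_\star>0$ such that, for $0<b<b_\star$, the number $e_0$ is a
simple, isolated, negative eigenvalue of $h$, and $\rho(a+3)\neq0$.
\end{prop}

\begin{proof}
Trial functions in $C_c^\infty$ give $\limsup_{b\to0}e_0\leq e_\circ$.
By fact (b), it follows that $e_0\to e_\circ<0$, and that $e_0$ is an
isolated eigenvalue for small $b$.

Let $b_m\to0$, and let $\varphi_m$ be any normalized ground state for
$b=b_m$. The identity
\[
 \Bigl\|\Bigl(-\ii\nabla-\frac{b_m\lambda}2x^\perp\Bigr)\varphi_m\Bigr\|^2
 +\int V|\varphi_m|^2=e_0(b_m)
\]
bounds $\varphi_m$ in $H^1_{\rm loc}$. By Rellich's theorem, a
subsequence converges in $L^2_{\rm loc}$ to some $\psi\in L^2$, and the
same identity gives $\int V|\psi|^2\leq e_\circ<0$. Thus $\psi\neq0$.
Testing the eigenvalue equation against $C_c^\infty$ shows that
$(-\Delta+V)\psi=e_\circ\psi$. By fact (c), $\psi=\gamma\varphi_\circ$
with $\gamma\neq0$. Let $\rho_m$ be the integral \eqref{eq:rho} formed
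with $b_m$, $\varphi_m$ and $d=(a+3,0)$. Along the subsequence,
\[
 \int V\varphi_m\to\gamma\int V\varphi_\circ\neq0,\qquad
 \rho_m\to|\gamma|^2\int V(x)\varphi_\circ(x)\varphi_\circ(x-2d)\dd x<0 .
\]
Suppose the proposition failed along some sequence $b_m\to0$. Then for
each $m$ we could choose $\varphi_m$ so that $\rho_m=0$ or
$\int V\varphi_m=0$, since a degenerate eigenspace contains a unit vector
orthogonal to $V$. This contradicts the two limits.
\end{proof}

\subsection{Applying Lemma~\ref{lem:interp}}\label{sec:apply}

Fix $b\in(0,b_\star)$. By Propositions~\ref{prop:holo}
and~\ref{prop:point}, Lemma~\ref{lem:interp} applies to $F=q$ with
$c=a+1$. Choose an integer $D\geq R_0$ and a constant $C$ such that
$6n(R)\log R\leq Cs\log^2s$ whenever $R\geq D$ and $s\in[R-1,R]$. Set
\[
 Z=\{s\geq D:|q(s)|<\ee^{-Cs\log^2s}\}.
\]
Taking $p=6$ in \eqref{eq:sublevel} gives $|Z\cap[R-1,R]|\leq2R^{-2}$ for
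every integer $R>D$. These bounds are summable, so $|Z|<\infty$. Since
$\rho(s)=\ee^{-Bs^2}q(s)$, Theorem~\ref{thm:hopping} is proved. \qed

\medskip
The averaged estimate of \cite[Theorem~2.1]{FKSW26} is a by-product, and
it holds already on intervals of length one. Indeed, integrating
\eqref{eq:sublevel} in $p$ gives, for large $R$,
\[
 \int_{R-1}^R\bigl(-\log|\rho(s)|-Bs^2\bigr)_+\dd s
 \leq n\log R\,\Bigl(6+\int_6^\infty2R^{4-p}\dd p\Bigr)
 =O(R\log^2R).
\]

\section{Proof of Theorem~\ref{thm:splitting}}\label{sec:splitting}

\begin{prop}\label{prop:split}
Fix $b\in(0,b_\star)$ and put $\varepsilon=\ee^{-B(d_1-a)^2}$. As
$d_1\to\infty$,
\[
 \Delta(d_1)=2|\rho(d_1)|\,(1+o(1))+O(\varepsilon^2).
\]
\end{prop}

\begin{proof}
Let $2g>0$ be the distance from $e_0$ to the rest of the spectrum of $h$.
Write $T=H-e_0$, and let $\Pi$ be the spectral projection of $T$ for
$(-\infty,g)$.

We first show that $\Pi$ has rank at most two when $d_1$ is large. Fix a
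smooth real function $\vartheta$ that equals $0$ on $(-\infty,-\frac12]$
and $\pi/2$ on $[\frac12,\infty)$, and put
\[
 \chi_L(x)=\cos\vartheta(x_1/d_1),\qquad
 \chi_R(x)=\sin\vartheta(x_1/d_1).
\]
Then $\chi_L^2+\chi_R^2=1$, and $\chi_LV_R=\chi_RV_L=0$ for $d_1>2a$. For
$\psi$ in the form domain, the IMS formula \cite[Section~3.1]{CFKS87}
reads
\begin{equation}\label{eq:IMS}
 \ip{\psi}{T\psi}=\sum_{j=L,R}
 \Bigl(\ip{\chi_j\psi}{(h_j-e_0)\chi_j\psi}-\|\psi\nabla\chi_j\|^2\Bigr).
\end{equation}
If $\psi$ is orthogonal to $\chi_L\varphi_L$ and $\chi_R\varphi_R$, then
$\chi_j\psi\perp\varphi_j$ for $j=L,R$. The right side is then at least
$(2g-O(d_1^{-2}))\|\psi\|^2\geq g\|\psi\|^2$. Hence $\Ran\Pi$ contains no
nonzero vector satisfying these two linear conditions, which proves the
bound on the rank.

We next compute with the two localized states. We have
$T\varphi_L=V_R\varphi_L$ and $T\varphi_R=V_L\varphi_R$. By
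\eqref{eq:decay}, each $\varphi_j$ is $O(\varepsilon)$ on the support of
the other well. Also $\ip{\varphi_L}{\varphi_R}\to0$, since it is
dominated by the overlap of two receding translates of
$|\varphi|\in L^2$. For a unit vector $\alpha=(\alpha_L,\alpha_R)\in\CC^2$
put $\psi_\alpha=\alpha_L\varphi_L+\alpha_R\varphi_R$. Uniformly in
$\alpha$,
\[
 \|\psi_\alpha\|^2=1+o(1),\qquad
 \|T\psi_\alpha\|=O(\varepsilon),\qquad
 \ip{\psi_\alpha}{T\psi_\alpha}
 =2\re(\overline{\alpha_L}\alpha_R\,\rho)+O(\varepsilon^2).
\]
The spectral theorem gives
$\|(1-\Pi)\psi_\alpha\|\leq g^{-1}\|T\psi_\alpha\|=O(\varepsilon)$.
Therefore $\|\Pi\psi_\alpha\|^2=1+o(1)$, and
\[
 \ip{\Pi\psi_\alpha}{T\Pi\psi_\alpha}
 =\ip{\psi_\alpha}{T\psi_\alpha}-\ip{(1-\Pi)\psi_\alpha}{T\psi_\alpha}
 =2\re(\overline{\alpha_L}\alpha_R\,\rho)+O(\varepsilon^2).
\]
In particular $\Pi\varphi_L$ and $\Pi\varphi_R$ are linearly independent,
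so they form a basis of $\Ran\Pi$. The two lowest eigenvalues of $T$ are
thus the minimum and the maximum over $\alpha$ of
\[
 \frac{\ip{\Pi\psi_\alpha}{T\Pi\psi_\alpha}}{\|\Pi\psi_\alpha\|^2}
 =2\re(\overline{\alpha_L}\alpha_R\,\rho)\,(1+o(1))+O(\varepsilon^2).
\]
The quantity $2\re(\overline{\alpha_L}\alpha_R\,\rho)$ has range
$[-|\rho|,|\rho|]$, and the proposition follows.
\end{proof}

For $d_1\notin Z$, Theorem~\ref{thm:hopping} gives
\[
 \frac{\varepsilon^2}{|\rho(d_1)|}
 \leq\ee^{-Bd_1^2+O(d_1\log^2d_1)}\longrightarrow0 .
\]
By Proposition~\ref{prop:split}, $\Delta(d_1)/(2|\rho(d_1)|)\to1$ outside
$Z$. Hence $\Delta(d_1)\geq|\rho(d_1)|$ for all large $d_1\notin Z$,
which completes the proof of Theorem~\ref{thm:splitting}. \qed

\begin{thebibliography}{FKSW26}

\bibitem[AE13]{AE13}
Apraiz, J., Escauriaza, L.: Null-control and measurable sets.
ESAIM Control Optim. Calc. Var. \textbf{19}, 239--254 (2013).

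\bibitem[AHS78]{AHS78}
Avron, J., Herbst, I., Simon, B.: Schr\"odinger operators with magnetic
fields. I. General interactions. Duke Math. J. \textbf{45}, 847--883
(1978).

\bibitem[BFG+26]{BFG26}
Buck, K., Fefferman, C.\,L., G\'omez-Serrano, J., Hayat, A., Shapiro, J.,
Weinstein, M.\,I.: Double-wells in a strong magnetic field: absence of
tunneling for infinitely many values of the coupling constant.
arXiv:2609.21078 (2026).

\bibitem[Boa54]{Boa54}
Boas, R.\,P.: Entire Functions. Academic Press (1954).

\bibitem[CFKS87]{CFKS87}
Cycon, H.\,L., Froese, R.\,G., Kirsch, W., Simon, B.: Schr\"odinger
Operators. Springer (1987).

\bibitem[FKSW26]{FKSW26}
Fefferman, C.\,L., Kwon, S.-Y., Shapiro, J., Weinstein, M.\,I.: Average
lower bound on magnetic double-well tunneling with asymptotically large
well separation. arXiv:2610.26637 (2026).

\bibitem[FSW22]{FSW22}
Fefferman, C.\,L., Shapiro, J., Weinstein, M.\,I.: Lower bound on quantum
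tunneling for strong magnetic fields. SIAM J. Math. Anal. \textbf{54},
1105--1130 (2022).

\bibitem[FSW25a]{FSW25a}
Fefferman, C.\,L., Shapiro, J., Weinstein, M.\,I.: Magnetic double-wells:
absence of tunneling. arXiv:2509.02857 (2025).

\bibitem[FSW25b]{FSW25b}
Fefferman, C.\,L., Shapiro, J., Weinstein, M.\,I.: Magnetic double-wells:
lower bounds on tunneling. With an appendix by T.~Shpigel.
arXiv:2511.13470 (2025).

\bibitem[HK22]{HK22}
Helffer, B., Kachmar, A.: Quantum tunneling in deep potential wells and
strong magnetic field revisited. arXiv:2208.13030 (2022).

\bibitem[HS84]{HS84}
Helffer, B., Sj\"ostrand, J.: Multiple wells in the semi-classical
limit~I. Comm. Partial Differential Equations \textbf{9}, 337--408
(1984).

\bibitem[HS87]{HS87}
Helffer, B., Sj\"ostrand, J.: Effet tunnel pour l'\'equation de
Schr\"odinger avec champ magn\'etique. Ann. Scuola Norm. Sup. Pisa Cl.
Sci. (4) \textbf{14}, 625--657 (1987).

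\bibitem[LT97]{LT97}
Loss, M., Thaller, B.: Optimal heat kernel estimates for Schr\"odinger
operators with magnetic fields in two dimensions. Comm. Math. Phys.
\textbf{186}, 95--107 (1997).

\bibitem[Mor23]{Mor23}
Morin, L.: Tunneling effect between radial electric wells in a
homogeneous magnetic field. arXiv:2309.15713 (2023).

\bibitem[RS78]{RS78}
Reed, M., Simon, B.: Methods of Modern Mathematical Physics IV: Analysis
of Operators. Academic Press (1978).

\bibitem[Sim84]{Sim84}
Simon, B.: Semiclassical analysis of low lying eigenvalues, II.
Tunneling. Ann. of Math. \textbf{120}, 89--118 (1984).

\bibitem[Tre13]{Tre13}
Trefethen, L.\,N.: Approximation Theory and Approximation Practice.
SIAM (2013).

\end{thebibliography}
\end{document}
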